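\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\lt{\langle}
\def\gt{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{On the global form of Zariski's main theorem\\ for non-archimedean analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

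\begin{document}
\maketitle

\section*{Abstract}

By a theorem of Ducros, a quasi-finite morphism of non-archimedean affinoid spaces is, locally on the source, a finite morphism followed by the embedding of an analytic domain and by an \'etale morphism. Xia asked whether there is a global version of this analytic Zariski main theorem, and conjectured that the same factorization exists globally for compact separated spaces. We disprove this conjecture over every non-trivially valued non-archimedean field. For flat morphisms $X \to S$ of strictly affinoid spaces we determine exactly when the factorization exists: every connected component of $X \times_S X$ which meets the diagonal must be finite over $X$.

We then show that the conjecture cannot be repaired by changing the order or the number of the factors. There is a quasi-finite morphism from the product of a closed disk and a closed annulus to a closed bidisk which is not a composition of finite morphisms, embeddings of analytic domains and \'etale morphisms, even through non-separated spaces. The example is overconvergent. In every dimension at least three there is an endomorphism of the closed unit polydisk with the same properties.

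\section*{Notation}

\begin{itemize}
\item $k$ is a field of any characteristic, complete for a non-trivial non-archimedean absolute value. We fix $\varpi \in k$ with $0 < |\varpi| < 1$.
\item Analytic spaces are $k$-analytic spaces in the sense of \cite{Ber93}. We write $\cM(A)$ for the spectrum of an affinoid algebra, $\cH(x)$ for the completed residue field at $x$, and $\Int(X)$ for the interior of $X$ over $k$. A point is \emph{rational} if $\cH(x) = k$.
\item A morphism is \emph{quasi-finite} if its fibres have dimension zero; it may have boundary. The word \emph{\'etale} is used in the sense of \cite{Ber93}, so \'etale morphisms have no boundary.
\item A morphism of strictly affinoid spaces is \emph{flat} if the corresponding ring homomorphism is flat.
\item A series in $k \lt w \gt$ is \emph{overconvergent} if its radius of convergence is bigger than $1$. We denote by $\eta$ the Gauss point of the unit disk.
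\end{itemize}

\section{Introduction}

Our purpose is to decide whether Zariski's main theorem has a global counterpart in non-archimedean analytic geometry. The tools are the fibre products of a quasi-finite morphism with itself and the difference between convergent and overconvergent power series.

In the form given to it by Grothendieck, Zariski's main theorem says that a separated quasi-finite morphism of Noetherian schemes is an open immersion followed by a finite morphism \cite[18.12.13]{EGA}. The literal translation of this statement to analytic spaces fails. The graph of a series which is not overconvergent is a Zariski dense disk inside a larger bidisk, so it is not a domain in any space which is finite over that bidisk. However, this graph is closed in a smaller bidisk, which suggests putting the finite morphism first. Ducros proved that this is locally the right thing to do \cite[Th\'eor\`eme 3.2]{Duc07}: in a neighborhood of each point of the source, a quasi-finite morphism of affinoid spaces is a finite morphism, followed by the embedding of an affinoid domain, followed by an \'etale morphism. In the list of open problems which ends \cite{Xia}, Xia asks whether a global version exists and proposes the following one.

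\begin{conj}[{\cite[\S 6]{Xia}}] \label{conj:xia}
Let $f: X \to S$ be a quasi-finite morphism of compact separated analytic spaces. Then $f = h \circ i \circ g$, where $g: X \to Y$ is finite, $i: Y \to Z$ is the embedding of a compact analytic domain and $h: Z \to S$ is \'etale.
\end{conj}

We now describe the contents of the paper. Section 2 fixes the terminology and collects the standard facts which we use.

In Section 3 we find the obstruction to such a factorization for a morphism of strictly affinoid spaces, and we prove that for flat morphisms it is the only one (Theorem \ref{thm:criterion}). The obstruction is already present for the function $t + t^{-1}$ on an annulus. This disproves Conjecture \ref{conj:xia} (Corollary \ref{cor:joukowski}).

This first counterexample is the restriction of a finite morphism to a domain, so it satisfies Zariski's main theorem in its classical order. In view of it and of the example of the graph, one could still hope that every quasi-finite morphism is a composition of morphisms of the three kinds, if any order and any number of factors are allowed. Our main result, Theorem \ref{thm:main}, says that this is false as well. In Section 4 we construct a morphism of affinoid surfaces $f: X \to S$ with a rational point where three sheets come together. Through that point passes the curve traced by the third sheet while the other two coincide, and we prove that this curve is Zariski dense in $X$. In Section 5 we show that in any decomposition of $f$ the three sheets would be identified by a single finite factor, and that the density of the curve makes this impossible. The last section contains the consequences for polydisks and for rigid and dagger spaces.

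Two ingredients of the construction are borrowed. The description of multiple points by divided differences is standard in singularity theory, cf.\ \cite{MM}. The use of a non-overconvergent series to obtain a Zariski dense curve is the mechanism of Temkin's example about flatness, cf.\ \cite[\S 4.4]{Duc18}.

\section{Factorizations and formal points}

In this section we name the two kinds of factorization to be studied and we recall some facts about their factors.

\begin{defn}
Let $f: X \to S$ be a morphism of analytic spaces.
\begin{enumerate}
\item A \emph{standard factorization} of $f$ is a factorization $X \to Y \to Z \to S$ into a finite morphism, the embedding of an analytic domain and an \'etale morphism, in this order.
\item We call $f$ \emph{decomposable} if it is a composition
\[ X = X_0 \to X_1 \to \dots \to X_r = S \]
in which each arrow is finite, or the embedding of an analytic domain, or \'etale.
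\end{enumerate}
The intermediate spaces are not required to be compact, separated or good.
\end{defn}

We will use the following facts from \cite[\S 2.5]{Ber90} and \cite[\S\S 1.3, 3.1, 3.3, 3.4]{Ber93}.

\begin{enumerate}
\item[(F1)] The three classes of morphisms above are stable under base change. A space which is finite over $\cM(B)$ is the spectrum of a finite $B$-algebra.
\item[(F2)] The diagonal of an \'etale morphism is an open immersion. If $h$ is \'etale at $y$ and $\cH(y) = \cH(h(y))$, then $h$ is a local isomorphism at $y$.
\item[(F3)] An analytic domain is a neighborhood of each of its rational points. In particular a rational point has an affinoid neighborhood.
\item[(F4)] A morphism of good spaces is finite at every point of its relative interior which is isolated in its fibre.
\end{enumerate}

By (F2) and (F3), \'etale morphisms and embeddings of domains induce isomorphisms on the completed local rings at rational points.

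\begin{defn}
Let $(\Lambda, \fm)$ be a complete Noetherian local $k$-algebra with residue field $k$. The set of \emph{formal points} of an analytic space $Z$ with values in $\Lambda$ is
\[ Z(\Lambda) = \varprojlim_n \Hom(\cM(\Lambda/\fm^n), Z). \]
\end{defn}

An element of $Z(\Lambda)$ is the same thing as a rational point $x \in Z$ together with a local $k$-homomorphism $\widehat{\cO}_{Z,x} \to \Lambda$. The functor $Z \mapsto Z(\Lambda)$ commutes with fibre products. If $C$ is strictly affinoid then $\cM(C)(\Lambda) = \Hom_k(C, \Lambda)$, because every $k$-homomorphism between strictly affinoid algebras is bounded \cite[6.1.3]{BGR}.

\section{Standard factorizations of affinoid morphisms}

In this section $f: X = \cM(B) \to S = \cM(A)$ is a morphism of strictly affinoid spaces. We denote by $R_f$ the union of the connected components of $X \times_S X$ which meet the diagonal. It is stable under the exchange of the factors, so its finiteness over $X$ does not depend on the choice of the projection.

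\begin{lemma} \label{lemma:necessary}
If $f$ has a standard factorization, then $R_f$ is finite over $X$.
\end{lemma}
\begin{proof}
Let $X \to Y \to Z \to S$ be a standard factorization and put $R = X \times_Y X$. Since $Y \to Z$ is a monomorphism, $R = X \times_Z X$. Hence $R \to X \times_S X$ is a base change of the diagonal of $Z \to S$, and it is an open immersion by (F2). On the other hand $R$ is finite over $X$, so it is compact, and thus closed in $X \times_S X$. Therefore $R$ is a union of connected components of $X \times_S X$. It contains the diagonal, so it contains $R_f$ as an open and closed subspace.
\end{proof}

For the converse we recall that flatness of morphisms of strictly affinoid spaces can be tested on the completed local rings at maximal ideals. It is therefore stable under strictly affinoid base change.

\begin{lemma} \label{lemma:relation}
Suppose that $f$ is flat and that $R_f$ is finite over $X$. Then there is an open and closed subspace $R \subset X \times_S X$ which is an equivalence relation on $X$, and whose two projections to $X$ are finite and flat.
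\end{lemma}
\begin{proof}
Put $R_1 = R_f$. Suppose that $R_n \subset X \times_S X$ is open and closed, and finite over $X$ through the first projection. The space $R_n \times_X R_1$ of composable pairs is open and closed in $X \times_S X \times_S X$, and it is finite over the first factor. The composition morphism
\[ R_n \times_X R_1 \longrightarrow X \times_S X \]
is therefore finite. It is also flat, being the restriction of a base change of $f$. So its image $R_{n+1}$ is open and closed, and $\cO(R_{n+1})$ embeds in the finite $B$-module $\cO(R_n \times_X R_1)$. Thus $R_{n+1}$ is finite over $X$.

The sequence $(R_n)$ is increasing and $X \times_S X$ has finitely many connected components. Hence $R_n = R$ for large $n$. On points with values in an algebraic closure of $k$, the relation $R$ is the transitive closure of the reflexive and symmetric relation $R_1$. Since $R$ is open and closed, this implies that it is an equivalence relation. Its projections are finite by symmetry, and flat because $f$ is flat.
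\end{proof}

We need two more known results.

\begin{enumerate}
\item[(F5)] Let $\Spec C \rightrightarrows \Spec B$ be a finite locally free equivalence relation and let $B_0$ be the equalizer of $B \rightrightarrows C$. Then $B$ is finite locally free and faithfully flat over $B_0$, and $B \otimes_{B_0} B = C$ \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}.
\item[(F6)] Let $A \to B_0$ be a flat homomorphism of strictly affinoid algebras whose module of continuous differentials vanishes. Then $\cM(B_0)$ is an affinoid domain in the analytification of an \'etale affine $A$-scheme \cite[1.7.1--1.7.3]{Hub}. This analytification is \'etale over $\cM(A)$ \cite[\S 3.3]{Ber93}.
\end{enumerate}

\begin{thm} \label{thm:criterion}
A flat morphism $f: X \to S$ of strictly affinoid spaces has a standard factorization if and only if $R_f$ is finite over $X$. In this case it has a standard factorization $X \to Y \to Z \to S$ in which $Y$ is strictly affinoid and $X \to Y$ is faithfully flat.
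\end{thm}
\begin{proof}
One implication is Lemma \ref{lemma:necessary}. For the other, take $R = \cM(C)$ as in Lemma \ref{lemma:relation}. Fibre products along finite morphisms are computed by ordinary tensor products, so $\Spec C \rightrightarrows \Spec B$ is a finite locally free groupoid. The image of $B \otimes_A B \to C$ is a dense submodule of a finite $B$-module, hence it is all of $C$. So this groupoid is an equivalence relation and (F5) applies. The equalizer $B_0$ is a closed $A$-subalgebra of $B$.

We check that $B_0$ is strictly affinoid. This needs an argument, because the Artin--Tate lemma fails for affinoid algebras, cf.\ \cite{Tem}. We argue as for invariants of finite groups \cite[6.3.3]{BGR}. Let $b_1, \dots, b_n$ be power-bounded affinoid generators of $B$, and let $Q_j \in B_0[T]$ be the characteristic polynomial of $b_j$ on the $B_0$-module $B$. If the rank is not constant, we multiply by a power of $T$ on each connected component to make $Q_j$ monic. After base change to $B$, the module $B$ becomes $C$. So at each point of $X$ the non-zero roots of $Q_j$ are values of $b_j$, and the coefficients of $Q_j$ are power-bounded. They define a homomorphism from a Tate algebra $T_m$ to $B_0$. As $Q_j(b_j) = 0$ for all $j$, Weierstrass division shows that $B$ is finite over $T_m$. Hence $B_0$ is finite over $T_m$, and it is strictly affinoid.

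Put $Y = \cM(B_0)$. The homomorphism $A \to B_0$ is flat, because $B$ is flat over $A$ and faithfully flat over $B_0$. The algebra $D = B \widehat{\otimes}_A B$ is finite and faithfully flat over $D_0 = B_0 \widehat{\otimes}_A B_0$. If $J$ is the kernel of the multiplication $D_0 \to B_0$, then
\[ D/JD = B \otimes_{B_0} B = C. \]
Since $R$ is open and closed, $JD$ is generated by an idempotent. Therefore $(J/J^2) \otimes_{D_0} D = 0$, and so $J/J^2 = 0$. Now (F6) embeds $Y$ as an affinoid domain in a space which is \'etale over $S$.
\end{proof}

\begin{cor} \label{cor:joukowski}
Conjecture \ref{conj:xia} is false. More precisely, let $\rho \in |k^\times|$ with $\rho > 1$. The quasi-finite morphism
\[ f: X = \{ 1 \le |t| \le \rho \} \longrightarrow S = \{ |s| \le \rho \}, \qquad s = t + t^{-1}, \]
has no standard factorization.
\end{cor}
\begin{proof}
The space $X \times_S X$ is defined in $X \times X$ by $(t - t')(t t' - 1) = 0$. It is the union of the diagonal and of the closed subspace $W = \{ t t' = 1 \}$, which the first projection identifies with the circle $\{ |t| = 1 \}$. Both are connected and they meet at $(1,1)$, so $R_f = X \times_S X$. If $R_f$ were finite over $X$, the image of $W$ would be Zariski closed in $X$. But the circle is an infinite proper subset of the irreducible affinoid curve $X$. We conclude by Lemma \ref{lemma:necessary}.
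\end{proof}

\begin{rmk}
This morphism is decomposable, since it extends to a finite morphism from $\{ \rho^{-1} \le |t| \le \rho \}$ to $S$. To exclude all decompositions we need a transcendental obstruction.
\end{rmk}

\section{A Zariski dense curve of multiple points}

In this section we construct our main example. Then we describe its triples of points with a common image and we prove the density statement which is needed in the next section.

For a series $\psi = \sum a_n z^n \in k \lt z \gt$, the $m$-th divided difference is
\[ \psi[z_1, \dots, z_{m+1}] = \sum_{n \ge m} a_n h_{n-m}(z_1, \dots, z_{m+1}) \in k \lt z_1, \dots, z_{m+1} \gt, \]
where $h_d$ is the sum of all monomials of degree $d$. The $m$-th divided difference of $z^{-1}$ is $(-1)^m/(z_1 \cdots z_{m+1})$. When all the arguments are equal one obtains the $m$-th Taylor coefficient.

We fix a series $\varphi \in k \lt w \gt$ of norm less than $1$ which is not overconvergent, for instance $\varphi = \sum_{n \ge 1} \varpi^n w^{2^n}$, and we put
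\[ \psi(z) = z^2 + z \varphi(z^2). \]
Then $\psi$ has norm $1$ and is not overconvergent, and $\psi[z_1, z_2, z_3] - 1$ has norm less than $1$. We define
\[ \eps = - \varpi^3 \psi[\varpi, \varpi, \varpi], \qquad F_s(z) = \frac{\eps}{z} + s z + \psi(z). \]
Thus $|\eps| = |\varpi|^3$, and
\begin{equation} \label{eqn:differences}
F_s[z_1, z_2] = s - \frac{\eps}{z_1 z_2} + \psi[z_1, z_2], \qquad
F_s[z_1, z_2, z_3] = \frac{\eps}{z_1 z_2 z_3} + \psi[z_1, z_2, z_3].
\end{equation}

\begin{defn} \label{defn:example}
From now on $f: X = \cM(B) \to S$ is the morphism $(s, z) \mapsto (s, u)$, where $u = F_s(z)$ and
\[ X = \{ |s| \le |\varpi|^{-1}, \ |\varpi|^4 \le |z| \le |\varpi| \}, \qquad S = \{ |s| \le |\varpi|^{-1}, \ |u| \le |\varpi|^{-1} \}. \]
\end{defn}

On $X$ we have $|\eps/z| \le |\varpi|^{-1}$ and $|sz + \psi(z)| \le 1$, so $f$ is well defined. Each fibre is the zero locus, in a closed annulus, of a Laurent series whose coefficient of $z^{-1}$ is $\eps \ne 0$. Hence $f$ is quasi-finite. Moreover $u$ converges on a neighborhood of $X$ in $\A^2_k$.

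Let $V = \{ |\varpi| \le |z_1| \le 1, \ |\varpi| \le |z_2| \le 1 \}$, and define $\sigma \in \cO(V)$ by
\[ \sigma = \frac{\eps}{z_1 z_2} - \psi[z_1, z_2]. \]
Notice that $|\sigma| \le 1$ on $V$.

\begin{lemma} \label{lemma:triple}
There is a function $\zeta \in \cO(V)$ such that
\begin{enumerate}
\item $|\zeta| = |\eps/(z_1 z_2)|$ at every point of $V$;
\item $\zeta(\varpi, \varpi) = \varpi$;
\item $F_\sigma(z_1) = F_\sigma(z_2) = F_\sigma(\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the unit ball of $\cO(V)$ for the supremum norm, consider the operator
\begin{equation} \label{eqn:operator}
\zeta \longmapsto - \frac{\eps}{z_1 z_2 \, \psi[z_1, z_2, \zeta]}.
\end{equation}
The function $\psi[z_1, z_2, \zeta]$ has absolute value $1$ everywhere and is $1$-Lipschitz in $\zeta$. Also $|\eps/(z_1 z_2)| \le |\varpi|$ on $V$. So \eqref{eqn:operator} is a contraction of the unit ball. Let $\zeta$ be its fixed point. It satisfies (1). Evaluating at $(\varpi, \varpi)$ we get a contraction of the unit ball of $k$ which fixes both $\zeta(\varpi, \varpi)$ and, by the choice of $\eps$, the element $\varpi$. This gives (2).

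By \eqref{eqn:differences} we have $F_\sigma[z_1, z_2] = 0$ and $F_\sigma[z_1, z_2, \zeta] = 0$. So (3) follows from Newton's formula
\[ F_\sigma(z) = F_\sigma(z_1) + (z - z_1) F_\sigma[z_1, z_2] + (z - z_1)(z - z_2) F_\sigma[z_1, z_2, z]. \qedhere \]
\end{proof}

Let $N$ be the annulus $\{ |\varpi| \le |t| \le 1 \}$. By Lemma \ref{lemma:triple} we have $|\varpi|^3 \le |\zeta| \le |\varpi|$. So we obtain a morphism
\[ c: N \longrightarrow X, \qquad c(t) = (\sigma(t,t), \zeta(t,t)), \]
which satisfies
\begin{equation} \label{eqn:curve}
c^* s = \frac{\eps}{t^2} - \psi'(t), \qquad c^* u = \frac{\eps}{t} + t \, c^* s + \psi(t).
\end{equation}
Here $t$ is a critical point of $F_s$, and $\zeta(t,t)$ is a further point with the same value. When $t$ reaches the boundary of the disk of convergence of $\psi$, the point $c(t)$ is still in the interior of $X$. The next lemma turns this observation into a density statement.

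\begin{lemma} \label{lemma:overconvergence}
Suppose that $k$ is algebraically closed. Let $C$ be a strictly affinoid integral domain of dimension one and let $C \to k \lt w, w^{-1} \gt$ be an injective $k$-homomorphism. Put $E = \Frac C$. Suppose that $w \in E$, and that the image $y$ of $\eta$ in $Y = \cM(C)$ belongs to $\Int(Y)$. Then every element of $E \cap k \lt w \gt$ is overconvergent.
\end{lemma}
\begin{proof}
The composition $C \to \cH(y) \to \cH(\eta)$ is injective. So $y$ lies in no proper Zariski closed subset of $Y$, and every element of $E$ is analytic near $y$. In particular $w$ defines a morphism $\theta$ from a neighborhood of $y$ to $\A^1_k$, with $\theta(y) = \eta$. The composition $\cH(\eta) \to \cH(y) \to \cH(\eta)$ fixes $w$, so $\theta$ identifies $\cH(\eta)$ with $\cH(y)$.

As $k$ is algebraically closed, the module $\Omega_C$ of continuous differentials has rank one. The derivation $d/dw$ factors through $\Omega_C$, so $dw$ generates $\Omega_C \otimes_C E$. Hence the relative differentials of $\theta$ vanish near $y$, and $y$ is isolated in its fibre. Since $y \in \Int(Y)$, the morphism $\theta$ is finite at $y$ by (F4). It is flat at $y$ because the local ring of $\A^1_k$ at $\eta$ is a field. So it is \'etale at $y$, and by (F2) it is a local isomorphism at $y$.

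Now let $g \in E \cap k \lt w \gt$. By what we have just seen, there is an analytic function $G$ on a neighborhood of $\eta$ in $\A^1_k$ which has the same image as $g$ in $\cH(\eta)$. We may take this neighborhood of the form
\[ U = \{ |w| \le \rho \} \setminus \bigcup_{j = 1}^m \{ |w - a_j| < r_j \}, \qquad \rho > 1, \quad |a_j| \le 1, \quad 0 < r_j < 1. \]
The intersection of $U$ with the closed unit disk is a connected affinoid domain of the line. A non-zero function on it does not vanish at $\eta$, so $G = g$ on this intersection. By Tate's acyclicity theorem $G$ and $g$ glue to a function on $\{ |w| \le \rho \}$.
\end{proof}

\begin{prop} \label{prop:dense}
The homomorphism $c^*: B \to \cO(N)$ is injective.
\end{prop}
\begin{proof}
The construction commutes with extension of the base field, so we may suppose that $k$ is algebraically closed. We regard $\cO(N)$ as a subring of $k \lt t, t^{-1} \gt$. Suppose that the prime ideal $\fp = \ker c^*$ is not zero, and put $C = B/\fp$ and $E = \Frac C$. We write $s$ and $u$ for their images \eqref{eqn:curve}. As $B$ is a domain of dimension two and $s$ is not constant, $C$ has dimension one.

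At the point $c(\eta)$ we have $|s| \le 1$ and $|z| = |\varpi|^3$. So this point is in the topological interior of $X$ in $\A^2_k$, which is $\Int(X)$. It is therefore in $\Int(\cM(C))$.

Suppose first that the characteristic of $k$ is not $2$. Differentiating \eqref{eqn:curve} we find
\[ \frac{du}{dt} = t \, \frac{ds}{dt}, \qquad \frac{ds}{dt} = - \frac{2 \eps}{t^3} - \psi''(t) \ne 0. \]
Since $\Omega_C$ has rank one, there are $a, b \in C$, not both zero, with $a \, ds = b \, du$ in $\Omega_C$. Applying the derivation $d/dt$ gives $a = b t$. Thus $b \ne 0$ and $t \in E$. Then
\[ \psi(t) = u - \eps t^{-1} - t s \in E, \]
and Lemma \ref{lemma:overconvergence}, with $w = t$, says that $\psi$ is overconvergent. This is a contradiction.

Suppose now that the characteristic is $2$, and put $w = t^2$. The formulas \eqref{eqn:curve} become
\[ s = \eps w^{-1} + \varphi(w), \qquad u = w. \]
Only even powers of $t$ occur in $h_d(t, t, z) = \sum_j (j+1) t^j z^{d-j}$, so $\psi[t,t,z] \in k \lt w, z \gt$. Iterating \eqref{eqn:operator} starting from $0$, we see that $\zeta(t,t)$ is a unit of $k \lt w, w^{-1} \gt$. Hence $C \subset k \lt w, w^{-1} \gt$. Both $w$ and $\varphi(w)$ belong to $E$, and Lemma \ref{lemma:overconvergence} says that $\varphi$ is overconvergent. This is again a contradiction.
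\end{proof}

\section{The non-existence of a decomposition}

In this section we prove the main theorem. We keep the notation of Section 4 and we study $f$ at the rational point
\[ x = c(\varpi) = (s_0, \varpi), \qquad s_0 = \sigma(\varpi, \varpi). \]
We put $u_0 = F_{s_0}(\varpi)$ and
\[ O_X = \widehat{\cO}_{X,x} = k[[s - s_0, z - \varpi]], \qquad O_S = \widehat{\cO}_{S,f(x)} = k[[s - s_0, u - u_0]]. \]

\begin{lemma} \label{lemma:degree}
The ring $O_X$ is a free $O_S$-module of rank $3$.
\end{lemma}
\begin{proof}
By \eqref{eqn:differences} and the definitions of $s_0$ and $\eps$, the first and second Taylor coefficients of $F_{s_0}$ at $\varpi$ vanish. The third one is $- \eps \varpi^{-4} + \psi[\varpi, \varpi, \varpi, \varpi]$, which has absolute value $|\varpi|^{-1}$. The lemma follows from Weierstrass division.
\end{proof}

Let $\Lambda = k[[z_1 - \varpi, z_2 - \varpi]]$ be the completed local ring of $V$ at $(\varpi, \varpi)$, and let $\fq = (z_1 - z_2) \subset \Lambda$. We have three formal points of $X$ centered at $x$,
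\[ e_1 = (\sigma, z_1), \qquad e_2 = (\sigma, z_2), \qquad e_3 = (\sigma, \zeta), \]
and we denote by $e_j^*: O_X \to \Lambda$ the corresponding homomorphisms.

\begin{lemma} \label{lemma:formal}
The following properties hold:
\begin{enumerate}
\item $e_1^*$, $e_2^*$ and $e_3^*$ agree on $O_S$;
\item $e_1^*$ and $e_2^*$ agree modulo $\fq$;
\item $e_1^*$ is injective;
\item the homomorphism $B \to \Lambda/\fq$ induced by $e_3$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (1) follows from Lemma \ref{lemma:triple}, and (2) is clear. The function $\sigma(\varpi, z_2)$ is not constant, since its Laurent expansion contains $z_2^{-1}$. So the ideal $(\sigma - s_0, z_1 - \varpi)$ has finite colength in $\Lambda$. Hence $e_1^*$ is a finite homomorphism between domains of dimension two, which gives (3). Finally, the homomorphism in (4) is $c^*$ followed by the Taylor expansion $\cO(N) \to k[[t - \varpi]]$. The first map is injective by Proposition \ref{prop:dense}, and the second one because $\cO(N)$ is a Noetherian domain.
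\end{proof}

The density of the curve $c$ enters the proof of the theorem through the following lemma.

\begin{lemma} \label{lemma:lifts}
Let $P \to X$ be a finite morphism. Two elements of $P(\Lambda)$ which lie over $e_3$ and have the same image in $P(\Lambda/\fq)$ are equal.
\end{lemma}
\begin{proof}
Write $P = \cM(C)$ with $C$ finite over $B$, and make $\Lambda$ into a $B$-algebra through $e_3$. The two formal points are $B$-algebra homomorphisms $\alpha_1, \alpha_2: C \to \Lambda$ which agree modulo $\fq$. By Lemma \ref{lemma:formal} (4), the non-zero elements of $B$ are units of the localization $\Lambda_\fq$. So $\Lambda_\fq$ contains the field $\Frac B$. For $\beta \in C$, the element $\alpha_1(\beta) - \alpha_2(\beta)$ is algebraic over this field and belongs to the maximal ideal of $\Lambda_\fq$. In an integral domain, a non-zero element which is algebraic over a subfield is a unit. Hence $\alpha_1(\beta) = \alpha_2(\beta)$.
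\end{proof}

\begin{thm} \label{thm:main}
The quasi-finite morphism $f: X \to S$ of Definition \ref{defn:example} is not decomposable.
\end{thm}
\begin{proof}
Suppose that $X = X_0 \to X_1 \to \dots \to X_r = S$ is a decomposition, and let $p_i: X \to X_i$ be the partial compositions. The points $p_i(x)$ are rational. Let $O_i \subset O_X$ be the image of the completed local ring of $X_i$ at $p_i(x)$, and let $L_i = \Frac O_i$. We obtain a tower of fields
\[ \Frac O_S = L_r \subset \dots \subset L_1 \subset L_0 = \Frac O_X, \]
of total degree $3$ by Lemma \ref{lemma:degree}. Since $3$ is prime, there is an index $i$ such that
\[ L_i = \Frac O_X, \qquad L_{i+1} = \Frac O_S. \]
The morphism $X_i \to X_{i+1}$ does not induce an isomorphism on the completed local rings at $p_i(x)$. So it is neither \'etale nor the embedding of a domain, and it must be finite. Consequently
\[ P = X \times_{X_{i+1}} X_i \]
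is finite over $X$.

The ring $O_{i+1}$ is integral over the normal ring $O_S$ and is contained in its field of fractions. So $O_{i+1} = O_S$, and Lemma \ref{lemma:formal} (1) gives
\[ p_{i+1}(e_1) = p_{i+1}(e_2) = p_{i+1}(e_3) \quad \text{in } X_{i+1}(\Lambda). \]
Therefore $(e_3, p_i(e_1))$ and $(e_3, p_i(e_2))$ are elements of $P(\Lambda)$ which lie over $e_3$. They agree modulo $\fq$ by Lemma \ref{lemma:formal} (2), hence they are equal by Lemma \ref{lemma:lifts}. This means that $e_1^*$ and $e_2^*$ agree on $O_i$.

Since $L_i = \Frac O_X$, we can write $b z = a$ with $a, b \in O_i$ and $b \ne 0$. Applying $e_1^*$ and $e_2^*$ and subtracting, we get
\[ e_1^*(b) \, (z_1 - z_2) = 0 \]
in the domain $\Lambda$. This contradicts Lemma \ref{lemma:formal} (3).
\end{proof}

\begin{rmk}
The norm of $\varphi$ can be taken arbitrarily small. If $\varphi$ is replaced by $0$, the same formulas define a domain in the finite covering $z^3 + s z^2 - u z + \eps = 0$ of $S$, which is decomposable. So decomposability can be destroyed by an arbitrarily small perturbation.
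\end{rmk}

\section{Addendum: polydisks, rigid spaces and dagger spaces}

We end by recording some other forms of the main theorem.

\begin{cor}
For every $n \ge 3$ the closed unit polydisk of dimension $n$ has a quasi-finite endomorphism, given by overconvergent power series, which is not decomposable.
\end{cor}
\begin{proof}
Consider the morphism
\[ (y, s, z) \longmapsto (v, s, u) = (y z, \ s, \ y + s z + \psi(z)) \]
from the polydisk of polyradius $(|\varpi|^{-1}, |\varpi|^{-1}, |\varpi|)$ to the polydisk of polyradius $(1, |\varpi|^{-1}, |\varpi|^{-1})$. Both are isomorphic to the unit polydisk by a rescaling of the coordinates. On a fibre, $y$ is determined by $z$, and $z$ is a zero of $z \psi(z) + s z^2 - u z + v$. The coefficient of $z^3$ in this series is $1$, so the morphism is quasi-finite. Its base change to $\{ v = \eps \}$ is the morphism of Definition \ref{defn:example}. By (F1) and Theorem \ref{thm:main} it is not decomposable. For $n > 3$ we take the product with the identity of a polydisk and apply (F1) again.
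\end{proof}

\begin{cor}
The morphism $f$ of Definition \ref{defn:example} is not a composition of finite morphisms and \'etale morphisms of rigid analytic spaces. It is induced by a morphism of affinoid dagger spaces in the sense of \cite{GK}, and this morphism is not such a composition in the category of dagger spaces.
\end{cor}
\begin{proof}
Here \'etale has its rigid analytic meaning, which includes open immersions. About the factors, the proof of Theorem \ref{thm:main} uses only two facts: the base change to $X$ of a finite factor is the spectrum of a finite $B$-algebra, and the other factors induce isomorphisms on completed local rings at rational points. Both hold for rigid spaces. The function $u$ converges on a neighborhood of $X$, so $f$ comes from a morphism of dagger spaces. A decomposition of the latter would induce a decomposition of the associated morphism of rigid spaces.
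\end{proof}

\end{document}
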